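\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Weighted Moments of Bounded Additive Functions, Uniformly in the Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan estimated the moments of a strongly additive function $f$, bounded on the primes, with respect to a multiplicative weight having a mean value $\beta$ on the primes. His theorem covers orders $m$ up to about $B^{1/3}$, where $B$ is the variance, and it loses powers of $\log\log\log x$ when $\beta\ne1$. We remove this loss and treat every order, for weights that need not have a mean value on the primes. For $m\ll B$ we prove an asymptotic formula. It shows that the moments agree with those of a compound Poisson variable in the range $m=o(B)$, with an error term which, like this range, is best possible. For all $m\ge B$ we determine the $L^m$ norm of the centered function to within an additive constant.
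\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\omega(n)$ count the distinct prime factors of $n$. Erd\H{o}s and Kac \cite{EK} proved that for a uniformly chosen integer $n\le x$, the law of $(\omega(n)-\log\log x)/\sqrt{\log\log x}$ tends to the standard Gaussian law. The moments converge too, and Granville and Soundararajan \cite{GS} estimated the $m$th moment uniformly for $m\le(\log\log x)^{1/3}$. Khan, Milinovich and Subedi \cite{KMS} carried their method over to integers weighted by the $k$-fold divisor function.

General weights $\alpha$ and general additive functions $f$ were taken up by Fan \cite{Fan}. The weights in his class $\mathcal M^*$ are nonnegative and multiplicative, obey three growth conditions, and satisfy
\begin{equation}\label{PNT}
\sum_{p\le y}\frac{\alpha(p)\log p}{p^{\sigma_0-1}}=\beta y+O\left(\frac{y}{(\log y)^{A_0}}\right)
\end{equation}
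for some $A_0,\beta,\sigma_0>0$. Write $\E_x$ for the average over $n\le x$ with weight $\alpha(n)$, and put
\[
w(n)=\frac{\alpha(n)}{n^{\sigma_0}},\quad A=\sum_{p\le x}w(p)f(p),\quad B=\sum_{p\le x}w(p)f(p)^2,\quad M(x;m)=\E_x(f(n)-A)^m.
\]
Suppose that $f$ is strongly additive, $|f(p)|\le1$ and $B\to\infty$. If $\beta=1$, then \cite[Theorem 2.1]{Fan} gives
\begin{equation}\label{Fan}
M(x;m)=C_mB^{m/2}\left(\chi_m+O\left(\frac{m^{3/2}}{\sqrt B}\right)\right)
\end{equation}
for $m\le h_0B^{1/3}$, where $h_0<(3/2)^{2/3}$. Here $\chi_m=(1+(-1)^m)/2$, and
\[
C_m=\frac{\Gamma(m+1)}{2^{m/2}\Gamma(m/2+1)}
\]
is the $m$th absolute moment of a standard Gaussian variable. If $\beta\ne1$, the error term in \cite{Fan} has an extra factor $\log\log\log x$, the range is $m\ll B^{1/3}/(\log\log\log x)^{2/3}$, and one has to assume that $B/(\log\log\log x)^2\to\infty$.

Two later papers are closest to ours. For $\alpha=1$ and $f=\omega$, Gorodetsky \cite{Gor} found asymptotics for all $m\ll\log\log x$. He showed that the moments cease to be Gaussian at $m\asymp(\log\log x)^{1/3}$ and that Poisson moments are the better approximation. His proof applies the saddle point method to Selberg's formula for $\sum_{n\le x}z^{\omega(n)}$. Tenenbaum \cite{Ten25} deduced effective estimates for weighted moments of additive functions from his mean value theorems \cite{Ten17}, which concern weights bounded on the primes. We also mention the earlier work of Hal\'asz \cite{Hal} and Radziwi\l\l{} \cite{Rad} on large deviations of additive functions in the unweighted case.

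In this paper we estimate the moments of every order, for an arbitrary additive function bounded on prime powers. We replace \eqref{PNT} by an upper and a lower bound, so no asymptotic formula is available even for $\sum_{n\le x}\alpha(n)$. One consequence is that \eqref{Fan} holds as it stands for every $\beta$ and every $h_0$, however slowly $B$ grows.

\medskip
\noindent{\bf Definitions and notation.} The letters $p,q$ denote primes, and $d$ denotes a prime power. We write $L=\log x$ and $y_\pm=\max(\pm y,0)$. Implied constants depend at most on the parameters $\sigma_0$ and $K$ introduced below, and on $R$ where it appears. The same is true of the constant $c>0$, which may change from line to line. We always take $x$ sufficiently large in terms of these parameters. The Fourier transform of a measure $\mu$ is $\widehat\mu(t)=\int e^{-itu}\,d\mu(u)$. To \emph{tilt} a probability measure by a positive function is to multiply it by that function and renormalize.

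\section{Main Results}
For $\sigma_0>0$ and $K\ge3$, let $\mathcal W(\sigma_0,K)$ be the class of multiplicative functions $\alpha\ge0$ for which $w(n)=\alpha(n)/n^{\sigma_0}$ satisfies
\begin{alignat*}{2}
&\text{(a)}\quad&&\sum_{y<p\le Ky}w(p)\log p\ge\frac1K\qquad(y\ge1),\\
&\text{(b)}\quad&&\sum_{y<p\le y+y/\log\log y}w(p)\log p\le\frac{K}{\log\log y}\qquad(y\ge16),\\
&\text{(c)}\quad&&w(p)\le Kp^{-1/K}\ \text{ for all }p,\qquad\sum_p\sum_{\nu\ge2}w(p^\nu)\log p^\nu\le K.
\end{alignat*}
Every $\alpha\in\mathcal M^*$ lies in some $\mathcal W(\sigma_0,K)$. Indeed, (a) and (b) follow from \eqref{PNT}. Conditions (i) and (iii) of \cite{Fan} give $w(p^\nu)\ll p^{-2\eta\nu}$ and $\sum_p\sum_{\nu\ge2}w(p^\nu)p^{\eta\nu}<\infty$ for some $\eta>0$, whence (c). Condition (iv) of \cite{Fan} is not needed. The new class is much larger. By the inequalities of Chebyshev and Brun--Titchmarsh, it contains every weight that is bounded on prime powers and bounded away from $0$ on a set of primes of positive lower relative density.

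From now on, $\alpha\in\mathcal W(\sigma_0,K)$, and $f\colon\N\to\R$ is additive with
\[
|f(p^\nu)|\le1\quad\text{for all prime powers }p^\nu.
\]
Any other bound is reduced to this one by scaling. Our estimates are uniform in $\alpha$ and $f$, so both may depend on $x$.

For real $m\ge1$ we consider the one-sided moments $M^\pm(x;m)=\E_x(f(n)-A)_\pm^m$. For $m\in\N$ we have $M=M^++(-1)^mM^-$. Changing the sign of $f$ interchanges $M^+$ and $M^-$, so it suffices to study $M^+$. Let $\Pi_p$ be independent Poisson variables with means $w(p)$, and set
\[
Z=\sum_{p\le x}f(p)(\Pi_p-w(p)),\qquad\psi(z)=\sum_{p\le x}w(p)\left(e^{zf(p)}-1-zf(p)\right).
\]
Then $\E e^{zZ}=e^{\psi(z)}$, and for $j\ge2$ the $j$th cumulant of $Z$ is $B_j=\sum_{p\le x}w(p)f(p)^j$. Finally, for real $r$ let
\[
H(r)=e^{-\psi(r)}\,\E_xe^{r(f(n)-A)}.
\]

\begin{thm}\label{T1}
Fix $R\ge1$, and suppose that $B$ is sufficiently large in terms of $\sigma_0,K,R$. For real $m\in[2,RB]$, define $r>0$ by $r\psi'(r)=m$, and put $v=r^2\psi''(r)/m$. Then $r\asymp\sqrt{m/B}$, $v=e^{O(r)}$, $H(r)=e^{O(r)}$, and
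\begin{align}
M^+(x;m)&=H(r)\,\E Z_+^m\left(1+O(B^{-1/2})\right),\label{T1a}\\
\E Z_+^m&=\frac{C_m}{\sqrt{2(1+v)}}\left(\frac m{er^2}\right)^{m/2}e^{\psi(r)}\left(1+O(B^{-1/2})\right).\label{T1b}
\end{align}
Moreover, $M(x;1)\ll1$, and for all integers $2\le m\le RB$ we have
\begin{equation}\label{T1c}
M(x;m)=\E Z^m+O\left(\sqrt{\frac mB}\;\E|Z|^m\right).
\end{equation}
\end{thm}

Thus the even moments are asymptotic to those of $Z$ whenever $m=o(B)$. Neither this range nor the error term in \eqref{T1c} can be improved; see Remark \ref{R1}. We can also say exactly which of these moments are Gaussian.

\begin{cor}\label{C1}
Let $R$ and $B$ be as in Theorem \ref{T1}. For $m\in\N$ put
\[
\xi_3=\frac{B_3}6\left(\frac mB\right)^{3/2},\qquad\xi_4=\frac{B_4}{24}\left(\frac mB\right)^2.
\]
If $m\le RB$ and $|\xi_3|+\xi_4\le R$, then
\[
M(x;m)=C_mB^{m/2}\left(e^{\xi_4}\,\frac{e^{\xi_3}+(-1)^me^{-\xi_3}}2+O\left(\sqrt{\frac mB}\right)\right).
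\]
In particular, \eqref{Fan} holds for all $1\le m\le RB^{1/3}$. If $m=o(B)$ is even, then $M(x;m)\sim C_mB^{m/2}$ if and only if $|\xi_3|+\xi_4\to0$.
\end{cor}

For $f=\omega$ this criterion reads $m=o(B^{1/3})$, whatever the weight. If $f(p)=\pm1$ and $A\ll1$, it reads $m=o(B^{1/2})$.

When $m/B$ is large, the constraint $n\le x$ can no longer be ignored. We take it into account through a second parameter, as in Rankin's method. Define
\[
T_f(x;m)=\inf_{r>0,\ s\ge0}\ \frac m{er}\left(x^se^{-rA}\prod_{p\le x}\frac{\sum_{\nu\ge0}w(p^\nu)e^{rf(p^\nu)}p^{-\nu s}}{\sum_{\nu\ge0}w(p^\nu)}\right)^{1/m}.
\]

\begin{thm}\label{T2}
Uniformly for all real $m\ge1$, and with no assumption on $B$, we have
\[
M^+(x;m)^{1/m}=T_f(x;m)+O\left(1+\sqrt{B/m}\right).
\]
\end{thm}

Together, the two theorems determine every $L^m$ norm with $m\ge2$ up to a bounded error.

\begin{cor}\label{C2}
Uniformly for all real $m\ge2$, we have
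\[
\left(\E_x|f(n)-A|^m\right)^{1/m}=O(1)+\begin{cases}
(\E|Z|^m)^{1/m},&\text{if }m\le B,\\
\max\left(T_f(x;m),T_{-f}(x;m)\right),&\text{if }m\ge B.
\end{cases}
\]
\end{cor}

If $B$ is large and $m\ge B$, the norm is $\gg B$, by Theorem \ref{T1} and monotonicity in $m$. The relative error is then $O(1/B)$. Note that for $m/B\to\infty$ we obtain an asymptotic formula for the $m$th root of the moment, and not for the moment itself.

\medskip
\noindent{\bf Overview of the proofs.} In Section \ref{S3} we delete one prime power from $n$, chosen with probability proportional to its logarithm. What remains has a bounded density with respect to a Kubilius model with independent exponents. Couplings of this kind were used for $\alpha=1$ by Arratia \cite{Arr} and by Chen, Jaramillo and Yang \cite{CJY}. In Section \ref{S4} we show that the density depends very little on any one small prime. The argument bounds a triple convolution by one $L^\infty$ norm and two $L^2$ norms, as in the proof of Hal\'asz's theorem in \cite{GHS}. Summing over the primes gives Proposition \ref{P}, a weighted relative of the mean value theorem in \cite{Hal}. Since our class of weights is stable under multiplication by $e^{rf}$, the proposition applies at the saddle point as well, and Theorem \ref{T1} follows in Section \ref{S5}. The comparison with Poisson moments is modeled on \cite{Gor}. Theorem \ref{T2} is proved in Section \ref{S6}, where we use Cram\'er's change of measure to show that Rankin's bound loses only a factor $e^{O(1+r)}$.

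\section{Mean Values and the Independent Model}\label{S3}
Let $\lambda$ be the measure on $\R$ with mass $w(p)\log p$ at each point $\log p$. Conditions (a)--(c) give
\begin{alignat}{2}
\sum_{u\le\log d\le u+1}w(d)\log d&\ll1&\qquad&(u\in\R),\label{up}\\
\lambda((u,u+y])&\gg y&&(u\ge0,\ y\ge\log K),\label{low}\\
\lambda([u,u+y])&\ll y+1/\log u&&(u\ge2,\ y\ge0).\label{short}
\end{alignat}
From \eqref{up} and \eqref{low} we obtain
\begin{equation}\label{Mert}
c\log\frac{u'}u-O(1)\le\sum_{u<\log p\le u'}w(p)\ll\log\frac{2u'}u\qquad(1/2\le u\le u').
\end{equation}
In particular $B\ll\log L$. In the same way, for $s>0$,
\begin{equation}\label{ssum}
\sum_d\frac{w(d)\log d}{d^s}\ll\frac1s,\qquad\sum_{p\le x}w(p)(1-p^{-s})\ll\log(2+sL).
\end{equation}
Put
\[
F_p=\sum_{\nu\ge0}w(p^\nu),\qquad\epsilon_p=w(p)^2+\sum_{\nu\ge2}w(p^\nu).
\]
By (c) and \eqref{up} we have $\sum_p\epsilon_p\log p\ll1$, $1\le F_p\ll1$ and $\log F_p=w(p)+O(\epsilon_p)$.

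Let $(\nu_p)_{p\le x}$ be independent random variables with $\PP(\nu_p=\nu)=w(p^\nu)/F_p$, and let $N=\prod_{p\le x}p^{\nu_p}$. For $|\rho|\le R$, the weight $\alpha e^{\rho f}$ belongs to $\mathcal W(\sigma_0,Ke^R)$, and its model is obtained by tilting $\PP$ by $e^{\rho f(N)}$.

\begin{lem}\label{L1}
Let $\mathcal P$ be a set of primes $p\le x$, and let $N_{\mathcal P}=\prod_{p\in\mathcal P}p^{\nu_p}$. Then
\[
\PP(u\le\log N_{\mathcal P}\le u+1)\ll1/u\qquad(u\ge1).
\]
Furthermore, $\PP(u\le\log N\le u+1)\ll L^{-c}$ for all $u\in\R$, and $\PP(N\le\sqrt x)\gg1$.
\end{lem}

\begin{proof}
For $p\in\mathcal P$ and $p\nmid a$ we have $\PP(N_{\mathcal P}=ap^\nu)=w(p^\nu)\PP(N_{\mathcal P}=a)$. Since $\log n=\sum_{d\parallel n}\log d$, it follows from \eqref{up} that
\[
u\,\PP(u\le\log N_{\mathcal P}\le u+1)\le\sum_a\PP(N_{\mathcal P}=a)\sum_{u\le\log(ad)\le u+1}w(d)\log d\ll1.
\]
This proves the first claim, and the second for $u\ge\sqrt L$. If $u<\sqrt L$, the event in question forces $\nu_p=0$ whenever $\log p>\sqrt L+1$, which has probability $\ll L^{-c}$ by \eqref{Mert}.

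Now let $\delta>0$ be a small constant. By \eqref{up}, the sum $\sum_{p\le x^\delta}\nu_p\log p$ has mean at most $L/4$, so it is at most $L/2$ with probability at least $1/2$. Independently of this, all the other $\nu_p$ vanish with probability $\gg1$, by \eqref{Mert}.
\end{proof}

Let $k(u)=e^{-\sigma_0u}\one_{u\ge0}$, and define
\[
\Theta(u)=\sum_{p\le x}w(p)(\log p)\,k(u-\log p).
\]
For $a\in\N$ and $u=L-\log a$, define also
\[
W(a)=uk(u)+\sum_{(d,a)=1}w(d)(\log d)\,k(u-\log d).
\]
Both functions are nonnegative and, by \eqref{up}, bounded. Moreover, $W(a)=0$ for $a>x$.

\begin{lem}\label{L2}
Let $n\le x$ be random, with probabilities proportional to $\alpha(n)$.
\begin{enumerate}
\item[(i)] There is a random divisor $n'$ of $n$ such that $|f(n)-f(n')|\le1$, and such that $n'=a$ with probability $\PP(N=a)W(a)/\E W(N)$.
\item[(ii)] We have $W(a)\gg1$ whenever $\log a\le L-3K\log L$.
\item[(iii)] For $|\rho|\le R$ we have $\E[e^{\rho f(N)}W(N)]\asymp\E e^{\rho f(N)}$ and
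\[
\E\left[e^{\rho f(N)}|W(N)-\Theta(L-\log N)|\right]\ll L^{-c}\,\E e^{\rho f(N)}.
\]
In particular, $\E W(N)\asymp1$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $n$, let $n'=n/d$ with probability $(\log d)/L$ for each $d\parallel n$, and let $n'=n$ with the remaining probability $(L-\log n)/L$. Since $\alpha(n)\one_{n\le x}=x^{\sigma_0}w(n)k(L-\log n)$, the probability that $n'=a$ is proportional to $w(a)W(a)$. This proves (i).

For (ii), let $u=L-\log a\ge3K\log L$. The primes with $u-\log K<\log p\le u$ have $\lambda$-mass at least $1/K$ and satisfy $k(u-\log p)\gg1$. By (c), those among them that divide $a$ have mass $\ll L^2e^{-u/K}\le1/L$, and (ii) follows.

For (iii), let $\E'$ denote expectation after tilting by $e^{\rho f(N)}$. Lemma \ref{L1} applies to the tilted model. Together with (ii) it gives $\E'W(N)\asymp1$. It also gives
\begin{equation}\label{anti}
\sup_{y\in\R}\E'\left[(1+|y-\log N|)\,k(y-\log N)\right]\ll L^{-c}.
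\end{equation}
With $u=L-\log N$, the difference $|W(N)-\Theta(u)|$ is at most
\[
uk(u)+\sum_p\sum_{\nu\ge2}w(p^\nu)(\log p^\nu)\,k(u-\log p^\nu)+\sum_{p\mid N}w(p)(\log p)\,k(u-\log p).
\]
The first two terms have $\E'$-mean $\ll L^{-c}$, by \eqref{anti} and (c). So does the third, since
\[
\E'\left[\one_{p\mid N}\,k(y-\log N)\right]\le e^R\sum_{\nu\ge1}w(p^\nu)\,\E'k(y-\log p^\nu-\log N)\ll(F_p-1)L^{-c}
\]
and $w(p)(F_p-1)\ll\epsilon_p$.
\end{proof}

\section{Estimation of the Moment Generating Function}\label{S4}
For $1/2\le h\le L$, let $N_h=\prod_{h<\log p\le L}p^{\nu_p}$ and $\Theta_h(u)=\E\,\Theta(u-\log N_h)$. The next lemma is the only place where \eqref{short} is used.

\begin{lem}\label{L3}
For $1/2\le h\le L$, $0\le y\le h$ and $u\in\R$, we have
\[
\Theta_h(u)-\Theta_h(u-y)\ll\left(\frac hL\right)^c+\frac1{\log L}.
\]
\end{lem}

\begin{proof}
If $h<h'$, then $\Theta_h$ is an average of translates of $\Theta_{h'}$. So we may assume that $h\ge\sqrt L$. Put $U=L/h\le\sqrt L$. As $\Theta$ is bounded, we may also assume that $U$ is large.

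We claim that there are constants $\eta,\kappa\in(0,1)$ such that
\begin{equation}\label{cos}
\sum_{h_1<\log p\le h_2}w(p)(1-\cos(t\log p))\ge\kappa\log\frac{h_2}{h_1}-O(1)
\end{equation}
whenever $0<|t|\le\eta\log L$ and $\max(\sqrt L,1/|t|)\le h_1\le h_2$. It is enough to show that the sum is $\gg1$ when $h_2=2h_1$. The points $\theta\in(h_1,2h_1]$ for which $t\theta$ is within $\eta$ of $2\pi\Z$ form $O(h_1|t|)$ intervals of length at most $2\eta/|t|$. By \eqref{short}, their $\lambda$-mass is
\[
\ll h_1|t|\left(\frac\eta{|t|}+\frac1{\log L}\right)\ll\eta h_1.
\]
If $\eta$ is small, the rest of $(h_1,2h_1]$ has mass $\gg h_1$ by \eqref{low}. This proves the claim.

Let $\delta=U^{-\kappa/2}$ and $t_0=\min(U,\eta\log L)$, so that $\delta L\ge\max(h,L^{3/4})$. Let $\mu_1$ be the law of $\log N_{\delta L}$ with its atom at $0$ removed, and let $\mu_2$ be the law of $\log(N_h/N_{\delta L})$. The atom has mass $\ll\delta^c$ by \eqref{Mert}. Hence
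\begin{equation}\label{split}
\Theta_h=G*\mu_2+O(\delta^c),\qquad\text{where }G=\Theta*\mu_1.
\end{equation}
The measure $\mu_1$ is supported on $(\delta L,\infty)$, so by Lemma \ref{L1} it gives mass $\ll1/(\delta L)$ to every interval of length $1$.

Next we smooth $G$. For $0\le\theta\le1$ we have
\[
\Theta(u+\theta)=e^{-\sigma_0\theta}\Theta(u)+O\big(\lambda((u,u+\theta])\big).
\]
By \eqref{short}, this shows that $\Theta(u+\theta)-\Theta(u)\ll\theta+1/\log L$ unless $-1\le u\le\sqrt L$. An interval of length $\sqrt L+1$ has $\mu_1$-mass $\ll L^{-1/4}$. Therefore $G(u+\theta)-G(u)\ll|\theta|+1/\log L$ for all real $u$ and $\theta$. Fix a probability density $\mathcal J$ with a finite first moment whose Fourier transform is supported in $[-1,1]$, for instance a multiple of $(\sin(\theta/4)/\theta)^4$. With $\mathcal J_0(\theta)=t_0\mathcal J(t_0\theta)$, we get
\begin{equation}\label{smooth}
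G=G*\mathcal J_0+O\left(\frac1U+\frac1{\log L}\right).
\end{equation}

Since $|\E p^{-it\nu_p}|\le\exp(-w(p)(1-\cos(t\log p))+O(\epsilon_p))$, inequality \eqref{cos} gives
\[
\widehat{\mu_2}(t)\ll\big(\delta U\min(1,|t|h)\big)^{-\kappa}\qquad(0<|t|\le t_0).
\]
(The bound is trivial if $1/|t|>\delta L$.) Consequently
\[
(1-e^{-ity})\,\widehat{\mu_2}(t)\ll(\delta U)^{-\kappa}\le U^{-\kappa/2}\qquad(|t|\le t_0).
\]
We have $\widehat\Theta(t)=\widehat{\lambda_x}(t)/(\sigma_0+it)$, where $\lambda_x$ is the restriction of $\lambda$ to $[0,L]$. For any finite positive measure $\mu$, majorizing $\one_{[j,j+1]}$ by a multiple of a translated Fej\'er kernel shows that
\[
\int_j^{j+1}|\widehat\mu(t)|^2\,dt\ll\mu(\R)\sup_u\mu([u,u+1]).
\]
The right-hand side is $\ll L$ for $\mu=\lambda_x$, and $\ll1/(\delta L)$ for $\mu=\mu_1$. By Fourier inversion and the Cauchy--Schwarz inequality, the values of $G*\mathcal J_0*\mu_2$ at $u$ and $u-y$ differ by
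\[
\ll U^{-\kappa/2}\int_{-t_0}^{t_0}\frac{|\widehat{\lambda_x}(t)\widehat{\mu_1}(t)|}{1+|t|}\,dt\ll U^{-\kappa/2}\delta^{-1/2}\log U=U^{-\kappa/4}\log U.
\]
In view of \eqref{split} and \eqref{smooth}, the lemma follows.
\end{proof}

\begin{prop}\label{P}
Let $z$ be a complex number whose real part $\rho$ satisfies $|\rho|\le R$. Then
\begin{gather}
\E_xe^{\rho(f(n)-A)}\asymp\E e^{\rho(f(N)-A)}\asymp e^{\psi(\rho)},\label{Pa}\\
\E_xe^{z(f(n)-A)}=e^{\psi(z)}+O\left(|z|e^{\psi(\rho)}\right).\label{Pb}
\end{gather}
\end{prop}

\begin{proof}
Let $X_p=e^{zf(p^{\nu_p})}$, $\phi_p(z)=\E X_p$ and $\phi(z)=\prod_{p\le x}\phi_p(z)=\E e^{zf(N)}$. For $|z|\le R$ we have $|\phi_p(z)|\le\phi_p(\rho)\asymp1$ and
\begin{equation}\label{local}
\phi_p(z)=\exp\left(w(p)(e^{zf(p)}-1)\right)+O(|z|\epsilon_p).
\end{equation}
Taking $z=\rho$ gives the second relation in \eqref{Pa}. The first follows from Lemma \ref{L2}(i) and (iii).

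If $|z|\ge1$, then \eqref{Pb} is a consequence of \eqref{Pa}. Suppose that $|z|\le1$. Using \eqref{local} to replace the factors of $\phi(z)$ one at a time, we find that
\begin{equation}\label{phi}
\phi(z)=e^{zA+\psi(z)}+O(|z|\phi(\rho)).
\end{equation}
Now multiply the identity
\[
e^{zf(N)}-\phi(z)=\sum_{p\le x}\Big(\prod_{q<p}X_q\Big)(X_p-\phi_p(z))\prod_{p<q\le x}\phi_q(z)
\]
by $\Theta(L-\log N)$ and take expectations. In the term indexed by $p$, put $h=\log p$ and $u=L-\sum_{q<p}\nu_q\log q$. Averaging over the $\nu_q$ with $q>p$ turns $\Theta(L-\log N)$ into $\Theta_h(u-\nu_ph)$. We may subtract $\Theta_h(u)$ from this, because $X_p-\phi_p(z)$ has mean $0$ and is independent of the $\nu_q$ with $q<p$. The difference vanishes if $\nu_p=0$, is bounded by Lemma \ref{L3} if $\nu_p=1$, and is $O(1)$ otherwise. Since $X_p-\phi_p(z)\ll|z|$, we obtain
\[
\E\left[(e^{zf(N)}-\phi(z))\Theta(L-\log N)\right]\ll|z|\phi(\rho)\sum_{p\le x}\left(w(p)\Big(\frac{\log p}L\Big)^c+\frac{w(p)}{\log L}+\epsilon_p\right)\ll|z|\phi(\rho),
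\]
by \eqref{Mert}. Lemma \ref{L2}(iii) allows us to replace $\Theta(L-\log N)$ by $W(N)$ at a cost of $O(L^{-c}\phi(\rho))$. As $e^{zf(n)}-e^{zf(n')}\ll|z|e^{\rho f(n)}$, Lemma \ref{L2}(i) then yields
\[
\E_xe^{zf(n)}=\phi(z)+O\left((|z|+L^{-c})\phi(\rho)\right).
\]
Together with \eqref{phi}, this proves \eqref{Pb} for $|z|\ge1/\log L$. In particular, since $B\ll\log L$, the entire function $(\E_xe^{z(f(n)-A)}-e^{\psi(z)})/z$ is $O(1)$ on the circle $|z|=1/\log L$. By the maximum principle it is $O(1)$ inside the circle. As $\psi(\rho)\ge0$, the proof is complete.
\end{proof}

\section{Computing Moments: Deduction of Theorem \ref{T1} and Corollary \ref{C1}}\label{S5}
\begin{proof}[Proof of Theorem \ref{T1}]
We have $\psi'(0)=0$ and $Be^{-|\rho|}\le\psi''(\rho)\le Be^{|\rho|}$. So $r$ is well defined, and
\[
r(1-e^{-r})B\le m\le r(e^r-1)B.
\]
It follows that $r\ll1$, $r=\sqrt{m/B}\,e^{O(r)}$ and $v=e^{O(r)}$. Proposition \ref{P}, with a larger value of $R$, gives $H(r)\asymp1$ and $H(r)=1+O(r)$. Hence $H(r)=e^{O(r)}$. Letting $z\to0$ in \eqref{Pb} shows that $M(x;1)\ll1$.

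Let $X$ denote either $Z$ or $f(n)-A$. We claim that
\begin{equation}\label{cf}
\frac{\E e^{(r+it)X}}{\E e^{rX}}=\exp\left(it\psi'(r)-\frac{t^2}2\psi''(r)\right)+O(|t|)\qquad(t\in\R).
\end{equation}
We may assume that $|t|\le1$. For $X=Z$, the left-hand side is $e^{\psi(r+it)-\psi(r)}$. The two exponents differ by $O(B|t|^3)$, and both have real part at most $-cBt^2$. So the error is $\ll B|t|^3e^{-cBt^2}\ll|t|$. For $X=f(n)-A$, we apply \eqref{Pb} with $z=it$ to the weight $\alpha e^{rf}$. This shows that the left-hand side of \eqref{cf} equals
\[
\exp\Big(\sum_{p\le x}w(p)e^{rf(p)}(e^{itf(p)}-1)-itA\Big)+O(|t|)=e^{\psi(r+it)-\psi(r)}+O(|t|),
\]
and the claim follows.

We now use the formula
\[
y_+^me^{-ry}=\frac{\Gamma(m+1)}{2\pi}\int_{-\infty}^\infty\frac{e^{ity}}{(r+it)^{m+1}}\,dt\qquad(y\in\R),
\]
and average it over the law of $X$ tilted by $e^{rX}$. The error term in \eqref{cf} contributes
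\[
\ll\Gamma(m+1)\int_{-\infty}^\infty\frac{|t|\,dt}{|r+it|^{m+1}}=\frac{2\Gamma(m+1)}{(m-1)r^{m-1}}\ll\left(\frac m{er}\right)^m\frac r{\sqrt m}.
\]
The main term in \eqref{cf} is the characteristic function of $(m+\sqrt m\,G_v)/r$, where $G_v$ is a centered Gaussian variable with variance $v$. Since $r/\sqrt m\asymp B^{-1/2}$, we conclude that
\begin{equation}\label{Iv}
\E X_+^m=\left(\frac m{er}\right)^m\E e^{rX}\left(I(v)+O(B^{-1/2})\right),
\end{equation}
where $I(v)=\E g(G_v)$ and $g(y)=(1+y/\sqrt m)_+^me^{-y\sqrt m}$.

Completing the square gives $I(1)=\frac12C_m(e/m)^{m/2}\asymp1$. Also $g(y)=e^{-y^2/2}+O(|y|^3/\sqrt m)$ for all $y$. This follows from Taylor's formula if $|y|\le\sqrt m/2$, and from $0\le g\le1$ otherwise. The term $e^{-y^2/2}$ contributes exactly $(1+v)^{-1/2}$ to $I(v)$. Differentiating the Gaussian density with respect to $v$, we see that $\sqrt{1+v}\,I(v)$ has derivative $O(m^{-1/2})$ for $v\asymp1$. As $v-1\ll r$, it follows that
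\[
\sqrt{1+v}\,I(v)=\sqrt2\,I(1)+O(B^{-1/2}).
\]
Inserting this into \eqref{Iv} with $X=Z$ gives \eqref{T1b}, and comparing the two choices of $X$ gives \eqref{T1a}. Finally, \eqref{T1c} follows by applying \eqref{T1a} to $f$ and to $-f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The case $m=1$ follows from $M(x;1)\ll1$. Let $2\le m\le RB$ and $r_0=\sqrt{m/B}$. By Theorem \ref{T1},
\[
M^+(x;m)=\tfrac12C_mB^{m/2}e^{\Psi(r)+O(r_0)},\qquad\text{where }\Psi(\rho)=\psi(\rho)-\frac m2-m\log\frac\rho{r_0}.
\]
Put $\psi_1(\rho)=\psi(\rho)-B\rho^2/2$. The function $\Psi$ attains its minimum at $r$, while $\Psi-\psi_1$ is nonnegative and vanishes at $r_0$. Hence $\psi_1(r)\le\Psi(r)\le\psi_1(r_0)$. We have $r=r_0(1+O(r_0))$, and $\psi_1(\rho)=B_3\rho^3/6+(1+O(\rho))B_4\rho^4/24$ for $0<\rho\ll1$. Applying this to $f$ and $-f$, we obtain
\[
M^\pm(x;m)=\tfrac12C_mB^{m/2}\exp\big(\pm\xi_3+\xi_4+O(r_0(1+|\xi_3|+\xi_4))\big).
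\]
This gives the first assertion. It also gives \eqref{Fan}, because $r_0+|\xi_3|+\xi_4\ll m^{3/2}/\sqrt B\ll1$ when $m\le RB^{1/3}$.

Suppose that $m=o(B)$ is even. Then $M(x;m)\gg C_mB^{m/2}e^{(|\xi_3|+\xi_4)/2}$, so a Gaussian asymptotic forces $|\xi_3|+\xi_4\ll1$. In that case $M(x;m)/(C_mB^{m/2})=e^{\xi_4}\cosh\xi_3+o(1)$. Since $\xi_4\ge0$, this tends to $1$ exactly when $\xi_3$ and $\xi_4$ tend to $0$.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C2}}\label{S6}
We need a lower bound for the probability that one sum of independent variables is very close to its mean while another has its typical size.

\begin{lem}\label{L4}
Let $(X_j,\zeta_j)\in\R^2\times\R$ be finitely many independent centered random vectors with finite variances, and suppose that $|\zeta_j|\le\Delta$, where $\Delta>0$. Put $X=\sum X_j$, $\zeta=\sum\zeta_j$ and $\sigma^2=\E\zeta^2$. Then, for an absolute constant $C_0\ge1$,
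\[
\PP\left(|\zeta|\le C_0\Delta,\ |X|^2\le C_0\E|X|^2\right)\gg\frac\Delta{\Delta+\sigma}.
\]
\end{lem}

\begin{proof}
If $\sigma\le30\Delta$, this follows from Markov's inequality applied to $\zeta^2$ and $|X|^2$. Suppose that $\sigma>30\Delta$. By the Berry--Esseen theorem \cite[\S XVI.5]{Fel}, the distribution function of $\zeta/\sigma$ is within $6\Delta/\sigma$ of the standard Gaussian one. So the event $\mathcal E=\{|\zeta|\le30\Delta\}$ has probability at least $2\Delta/\sigma$.

Split the indices into two groups, each contributing at least $\sigma^2/3$ to the variance of $\zeta$, and write $X=X'+X''$ and $\zeta=\zeta'+\zeta''$ accordingly. By the Berry--Esseen theorem again, $\zeta''$ lies in any given interval of length $60\Delta$ with probability $\ll\Delta/\sigma$. Conditioning on the first group, we get $\E[|X'|^2\one_{\mathcal E}]\ll(\Delta/\sigma)\E|X'|^2$. The same holds for $X''$. Thus $\E[\,|X|^2\mid\mathcal E\,]\ll\E|X|^2$, and Markov's inequality finishes the proof.
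\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $Y=f(N)-A$, $\ell=\log N$ and $\Lambda(r,s)=\log\E e^{rY+s(L-\ell)}$. Then
\[
T:=T_f(x;m)=\inf_{r>0,\ s\ge0}\frac m{er}e^{\Lambda(r,s)/m}.
\]
Taking $s=0$ and $r=\min(1,\sqrt{m/B})$, and using \eqref{Pa}, we see that
\begin{equation}\label{Tsize}
T/m\ll1+\sqrt{B/m}.
\end{equation}
The inequality $y_+^m\le(m/er)^me^{ry}$ gives $\E[Y_+^m\one_{N\le x}]\le T^m$. By Lemma \ref{L2} and Minkowski's inequality,
\begin{equation}\label{Mink}
M^+(x;m)^{1/m}=e^{O(1/m)}\,\E[Y_+^mW(N)]^{1/m}+O(1).
\end{equation}
Since $W(N)\ll\one_{N\le x}$, the upper bound in the theorem follows.

For the lower bound we may assume, by \eqref{Tsize}, that both $m$ and $T$ exceed a large constant. We proceed in four steps.

\smallskip
\emph{Step 1. The tilted measure.} We have $\Lambda(r,s)\ge\log\PP(N=1)-rA+sL$. Hence $\Lambda^*(r)=\min_{s\ge0}\Lambda(r,s)$ exists and is bounded below near $r=0$. It is convex, since $\Lambda$ is. If it were nonincreasing, we would have $T=0$. So it eventually grows at least linearly, and the infimum defining $T$ is attained. From now on $(r,s)$ denotes a point where this happens, $\Lambda=\Lambda(r,s)$, and $t=m/r$.

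Let $Q$ be the measure $\PP$ tilted by $e^{rY-s\ell}$. The $\nu_p$ remain independent under $Q$. The conditions for a minimum are
\begin{equation}\label{stat}
\E_QY=t,\qquad\E_Q\ell\le L,\qquad s(L-\E_Q\ell)=0.
\end{equation}
By Jensen's inequality, $1=\E_Qe^{\Lambda-rY-s(L-\ell)}\ge e^{\Lambda-m}$. Thus $T=te^{\Lambda/m-1}\le t$, and in particular $r\le m$.

In the rest of the proof, $d$ runs over powers of primes $p\le x$. Put $\pi_d=Q(d\parallel N)$ and $\pi_d^*=w(d)e^{rf(d)}d^{-s}$. The normalizing factor at $p$ lies between $1$ and $e^rF_p$, so
\begin{equation}\label{pid}
\pi_d\le\pi_d^*\le e^rw(d)d^{-s},\qquad\pi_d^*\ll e^r\pi_d.
\end{equation}
If $s>0$, then \eqref{ssum} gives
\begin{equation}\label{tail}
s\sum_{\log d\ge y}\pi_d\log d\ll e^{r-sy/2}\qquad(y\ge0).
\end{equation}
Taking $y=0$ and using \eqref{stat}, we find that $sL\ll e^r$. This also holds if $s=0$.

\smallskip
\emph{Step 2. The variance.} We show that $V=\Var_QY$ satisfies
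\begin{equation}\label{var}
V\ll t+t/r.
\end{equation}
Let $Q_\rho$ be $\PP$ tilted by $e^{\rho Y-s\ell}$, and let $V(\rho)$ be the variance of $Y$ under $Q_\rho$. Then $V(\rho)$ is the derivative of $\E_{Q_\rho}Y$. Its own derivative is the sum of the third central moments of the variables $f(p^{\nu_p})$, so $|V'(\rho)|\le2V(\rho)$. Furthermore,
\[
\E_{Q_0}Y=\sum_{p\le x}w(p)f(p)(p^{-s}-1)+O(1)\ge-D-O(1),\quad\text{where }D=\sum_{p\le x}w(p)|f(p)|(1-p^{-s}).
\]
It follows that
\[
\min(1,r)\,V\ll\int_0^rV(\rho)\,d\rho\le t+D+O(1).
\]
It therefore suffices to prove that $D\ll T$.

Let $Q'$ be any probability measure with $\E_{Q'}\ell\le L$ and with finite relative entropy $\mathcal K=\E_{Q'}\log(dQ'/d\PP)$. Jensen's inequality gives $\Lambda\ge r\E_{Q'}Y-\mathcal K$. Since $e^y\ge ey$, we deduce that
\begin{equation}\label{dual}
T\ge e^{-\mathcal K/m}\,\E_{Q'}Y.
\end{equation}
Define an additive function $g$ by $g(p)=(1-p^{-s})\sgn f(p)$ and $g(p^\nu)=0$ for $\nu\ge2$. Let $Q'$ be $\PP$ tilted by $e^{g(N)-C\ell/L}$. By \eqref{ssum}, we can fix the constant $C$ so large that $\E_{Q'}\ell\le L$. By \eqref{ssum} again,
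\[
\E_{Q'}Y=\sum_{p\le x}w(p)f(p)(e^{g(p)}-1)+O(1)\ge\frac D2-O(1).
\]
Applying Jensen's inequality to the normalizing factor of $Q'$, and noting that $\E\ell\ll L$, we get
\[
\mathcal K\le\E_{Q'}g(N)-\E g(N)+\frac CL\E\ell\ll1+\sum_{p\le x}w(p)(1-p^{-s})\ll\log(2+sL)\ll1+r\ll m.
\]
So \eqref{dual} yields $D\ll T$, which proves \eqref{var}.

\smallskip
\emph{Step 3. A set of typical integers.} We construct a set $\mathcal A\subseteq\N$ with
\begin{equation}\label{QA}
Q(N\in\mathcal A)\ge e^{-O(1+r)}
\end{equation}
such that every $a\in\mathcal A$ satisfies
\begin{equation}\label{Aprop}
f(a)-A=t+O(\sqrt{V+1}),\qquad s(L-\log a)\ll1+r,\qquad\log a\le L-3K\log L.
\end{equation}
Let $J=C_0+6K$, let $d_0\ge2$ be the least integer with $\sum_{d\ge d_0}\pi_d\le J+1$, and put $\Delta=\log d_0$. If $d_0>2$, then $\sum_{d\ge d_0}\pi_d>J$ by minimality. Write $N=N'N''$, where $N''$ is the product of those $d\parallel N$ with $d\ge d_0$.

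We first check that
\begin{equation}\label{sDelta}
s\Delta\ll1+r,\qquad s(L-\E_Q\log N')\ll1+r.
\end{equation}
We may suppose that $s>0$. Then $L-\E_Q\log N'=\sum_{d\ge d_0}\pi_d\log d$ by \eqref{stat}. This sum exceeds $J\Delta$ if $d_0>2$, and it equals $L$ if $d_0=2$. In both cases it is at least $\Delta$, so \eqref{tail} gives $s\Delta e^{s\Delta/2}\ll e^r$, and the first bound follows. For the second bound, the terms with $s\log d<2r$ contribute at most $2r(J+1)$, and the others contribute $O(1)$ by \eqref{tail}.

By \eqref{pid} and \eqref{up}, we also have
\[
\Var_Q\log N'\le\sum_{d<d_0}\pi_d(\log d)^2\ll e^r\Delta^2.
\]
We apply Lemma \ref{L4} under $Q$, with summands indexed by the primes $p\le x$, to
\[
\zeta=\log N'-\E_Q\log N',\qquad X=\left(\frac{Y-t}{\sqrt{V+1}},\ \omega(N'')-\E_Q\omega(N'')\right).
\]
Here $\E_Q|X|^2\le J+2$. We obtain an event $\mathcal E$ with $Q(\mathcal E)\gg e^{-r/2}$ on which
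\[
|\zeta|\le C_0\Delta,\qquad Y-t\ll\sqrt{V+1},\qquad\omega(N'')\le J',
\]
where $J'\ll1$ is an integer. Let $\mathcal A$ be the set of values taken by $N'$ on $\mathcal E$. For coprime $a,b$ composed of primes $p\le x$, we have $Q(N=ab)=Q(N=a)\prod_{d\parallel b}\pi_d^*$. Hence, by \eqref{pid},
\[
Q(\mathcal E)\le Q(N\in\mathcal A)\Big(1+\sum_{d\ge d_0}\pi_d^*\Big)^{J'}\le Q(N\in\mathcal A)\,e^{O(1+r)}.
\]
This proves \eqref{QA}. The first property in \eqref{Aprop} holds because $|f(N'')|\le J'$ on $\mathcal E$, and the second follows from \eqref{sDelta}. As for the third, if $d_0\le\sqrt L$, then $\log a\le d_0\Delta\le\sqrt L\log L$, which is more than enough. If $d_0>\sqrt L$, then
\[
\log a\le\E_Q\ell-J\Delta+C_0\Delta\le L-6K\Delta\le L-3K\log L.
\]

\smallskip
\emph{Step 4. Conclusion.} For $a\in\mathcal A$, write $f(a)-A=t(1+\theta)$. By \eqref{var} and \eqref{Aprop} we have $\theta^2\ll1/t+1/m$. So $|\theta|\le1/2$ and $m\theta^2\ll1+r$. Since $T^m=t^me^{\Lambda-m}$, it follows that
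\[
(f(a)-A)^m\,\PP(N=a)=T^m\left((1+\theta)e^{-\theta}\right)^me^{-s(L-\log a)}Q(N=a)\ge T^me^{-O(1+r)}Q(N=a).
\]
Moreover, $W(a)\gg1$ by Lemma \ref{L2}(ii). Summing over $a\in\mathcal A$ and using \eqref{QA}, we get $\E[Y_+^mW(N)]\ge T^me^{-O(1+r)}$. Now \eqref{Mink} gives
\[
M^+(x;m)^{1/m}\ge T-O\left(1+\frac Tm+\frac{Tr}m\right).
\]
As $Tr/m=T/t\le1$, the theorem follows from \eqref{Tsize}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The norm equals $e^{O(1/m)}\max_\pm M^\pm(x;m)^{1/m}$. So the case $m\ge B$ follows from Theorem \ref{T2} and \eqref{Tsize}. Suppose that $m\le B$. The inequality $|y|^m\le(m/er)^m(e^{ry}+e^{-ry})$ with $r=\sqrt{m/B}$, together with \eqref{Pa}, shows that the norms of $f(n)-A$ and $Z$ are both $O(\sqrt{mB})$. This suffices if $B$ is bounded. If $B$ is large, then by \eqref{T1a} the ratio of the two norms is $1+O(1/\sqrt{mB})$.
\end{proof}

\section{Concluding Remarks}
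We close with examples showing that the error terms are sharp and that conditions like (a) and (b) are needed. In all of them $\sigma_0=1$ and $f=\omega$.

\begin{rmk}\label{R1}
Let $\alpha$ be the divisor function. The Selberg--Delange method \cite[Chapter II.5]{TenBook} and Mertens' formula give, uniformly for $0\le r\ll1$,
\[
H(r)=\left(1+O\Big(\frac1L\Big)\right)\frac{e^{-2\gamma(e^r-1)}}{\Gamma(2e^r)}\prod_p\left(1+\Big(\frac2p-\frac1{p^2}\Big)(e^r-1)\right)e^{-2(e^r-1)/p},
\]
where $\gamma>1/2$ is Euler's constant. Each factor of the product is at most $1$, so $H(r)\le e^{-r}+O(1/L)$. Let $\sqrt B\le m\le RB$, and let $r$ be as in Theorem \ref{T1}. We have $\psi(-r)\le\psi(r)-Br^3/3$ and $Br^3\gg B^{1/4}$. By \eqref{Pa} and the inequality $y_-^m\le(m/er)^me^{-ry}$, the negative parts of $f(n)-A$ and $Z$ make a relative contribution $O(\exp(-cB^{1/4}))$ to the $m$th moments. Hence
\[
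\frac{M(x;m)}{\E Z^m}=H(r)+O(B^{-1/2})\le1-c\sqrt{\frac mB}.
\]
So the error term in \eqref{T1c} is attained, and $M(x;m)\sim\E Z^m$ fails for $m\asymp B$.
\end{rmk}

\begin{rmk}
The term $O(1)$ in Theorem \ref{T2} cannot be replaced by $o(1)$. Let $\alpha=1$ and $x=p_1\cdots p_j\sqrt{p_{j+1}}$, where $p_i$ is the $i$th prime. Then $M^+(x;m)^{1/m}\le j-A$ for all $m$. On the other hand, let $Q'$ give mass $1/2$ to each of $p_1\cdots p_j$ and $p_1\cdots p_{j+1}$. Then \eqref{dual} shows that $\liminf_{m\to\infty}T_\omega(x;m)\ge j+1/2-A$.
\end{rmk}

\begin{rmk}
Condition (a) cannot be dropped. The indicator function of the integers free of prime factors greater than $y$ satisfies (b) and (c) with an absolute constant $K$. For fixed $y$, almost all such integers are divisible by every prime $p\le y$. Hence $M(x;1)\to\sum_{p\le y}(1-1/p)$ as $x\to\infty$, and this is unbounded in $y$.
\end{rmk}

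\begin{rmk}
If (b) is weakened to the Chebyshev bound \eqref{up}, then even the moments of fixed order need not be Gaussian uniformly in the weight. Let $\beta=10^{-3}$ and $\epsilon=(\beta\log L)^{-1/2}$, and fix a large integer $j_0$. For each integer $j\ge j_0$, distribute $\lambda$-mass $\beta$ equally among the primes with $0<\log p-j-\epsilon\le j^{-2}$. Let $w$ vanish at all other prime powers. By the prime number theorem, (a), (c) and \eqref{up} hold with absolute constants, so Lemma \ref{L2} remains valid. We have $A=B=\beta\log L+O(1)$, and $\epsilon(\omega(N)-A)$ is asymptotically standard Gaussian by the central limit theorem.

Write $\{\cdot\}$ for the fractional part. Let $E_1$ and $E_2$ be the sets of integers $a$ for which $\{L-\epsilon\omega(a)\}$ lies in $[0.1,0.2]$ and $[0.8,0.9]$, respectively. A standard Gaussian variable reduced modulo $1$ has density within $10^{-3}$ of $1$. So $\PP(N\in E_i)\in[0.099,0.101]$ for large $x$. If all the moments of $(\omega(n)-A)/\sqrt B$ tended to the Gaussian moments, then the probabilities that $n'\in E_i$ would lie in this interval too.

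However, $\log N\equiv\epsilon\omega(N)+\theta\pmod1$, where $\theta\ge0$ and $\E\theta\le\beta\sum_{j\ge j_0}j^{-3}$. By Markov's inequality, we have $\theta\le0.01$ and $N\le\sqrt x$ outside an event of probability at most $0.003$. Put $\beta'=\beta/(1-1/e)$. Then $\Theta\le1.01\beta'$ everywhere, and $\Theta(u)\sim\beta'e^{-\{u\}}$ for $L/2\le u\le L$ with $\{u\}\ge0.05$. Therefore
\[
\E[\Theta(L-\log N)\one_{N\in E_1}]\ge0.077\beta',\qquad\E[\Theta(L-\log N)\one_{N\in E_2}]\le0.05\beta'.
\]
By Lemma \ref{L2}, the event $n'\in E_1$ is then at least $3/2$ times as likely as $n'\in E_2$ for large $x$, which is a contradiction.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Arr} R. Arratia, \emph{On the amount of dependence in the prime factorization of a uniform random integer}, in Contemporary Combinatorics, Bolyai Soc. Math. Stud. 10, 2002, 29--91.
\bibitem{CJY} L. H. Y. Chen, A. Jaramillo and X. Yang, \emph{A probabilistic approach to the Erd\H{o}s--Kac theorem for additive functions}, arXiv:2102.05094.
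\bibitem{EK} P. Erd\H{o}s and M. Kac, \emph{The Gaussian law of errors in the theory of additive number theoretic functions}, Amer. J. Math. \textbf{62} (1940), 738--742.
\bibitem{Fan} K. (S.) Fan, \emph{Weighted Erd\H{o}s--Kac theorems via computing moments}, Acta Arith. \textbf{217} (2025), 99--158; arXiv:2306.11289.
\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. II, 2nd ed., Wiley, New York, 1971.
\bibitem{Gor} O. Gorodetsky, \emph{High and odd moments in the Erd\H{o}s--Kac theorem}, arXiv:2501.00351.
\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. \textbf{155} (2019), 126--163.
\bibitem{GS} A. Granville and K. Soundararajan, \emph{Sieving and the Erd\H{o}s--Kac theorem}, in Equidistribution in Number Theory, an Introduction, Springer, Dordrecht, 2007, 15--27.
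\bibitem{Hal} G. Hal\'asz, \emph{On the distribution of additive and the mean values of multiplicative arithmetic functions}, Studia Sci. Math. Hungar. \textbf{6} (1971), 211--233.
\bibitem{KMS} R. Khan, M. B. Milinovich and U. Subedi, \emph{A weighted version of the Erd\H{o}s--Kac theorem}, J. Number Theory \textbf{239} (2022), 1--20.
\bibitem{Rad} M. Radziwi\l\l, \emph{On large deviations of additive functions}, arXiv:0909.5274.
\bibitem{TenBook} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., Providence, RI, 2015.
\bibitem{Ten17} G. Tenenbaum, \emph{Moyennes effectives de fonctions multiplicatives complexes}, Ramanujan J. \textbf{44} (2017), 641--701; correction, ibid. \textbf{53} (2020), 243--244.
\bibitem{Ten25} G. Tenenbaum, \emph{On effective mean-values of arithmetic functions}, arXiv:2507.10483.
\end{thebibliography}
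\end{document}
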